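\documentclass[12pt]{amsart}
\usepackage{amsfonts}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Variation diminishing polynomial operators]{Variation diminishing polynomial operators which converge faster than the Bernstein operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Bernstein polynomials of degree $n$ diminish variation, but their error on smooth functions is of order $1/n$, and this slow convergence is usually seen as the price of shape preservation. We show that a smaller price suffices. Our first main result provides variation diminishing operators $L_n$, fixing $1$ and $x$ and taking values in the polynomials of degree at most $n$, such that
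\[
\|L_nf-f\|\le C\,\omega_2\big(f,(\log n/n)^{2/3}\big)
\]
for all $f\in C[0,1]$. On $C^2[0,1]$ the error is thus $O(n^{-4/3}\log^{4/3}n)$. One can take for $L_n$ the generalized Bernstein operator of a suitable extended Chebyshev space of polynomials. Our second main result determines the best possible rate when variation has to be diminished only for functions with at most $r$ sign changes. For every fixed $r\ge1$ it is $\omega_2(f,\log n/n)$, and the logarithm cannot be removed.
\end{abstract}

\maketitle

\section{Introduction}

Denote by $\Pi_n$ the space of polynomials of degree at most $n$, and by $S(f)$ the number of sign changes of $f$ on $[0,1]$. The Bernstein operator
\begin{equation*}
B_nf(x)=\sum_{k=0}^nf\Big(\frac kn\Big)\binom nkx^k(1-x)^{n-k}
\end{equation*}
fixes $1$ and $x$, and it is \emph{variation diminishing}: $S(B_nf)\le S(f)$ for all $f\in C[0,1]$, see \cite{PS}. Hence no straight line crosses the graph of $B_nf$ more often than it crosses the graph of $f$. This property goes well beyond the preservation of positivity, monotonicity and convexity, and it largely explains the role of Bernstein polynomials in Computer Aided Geometric Design. Their weak point is the rate of convergence. For $e_2(x):=x^2$ one has $B_ne_2(x)-e_2(x)=x(1-x)/n$, whereas every function in $C^2[0,1]$ can be approximated from $\Pi_n$ with error $O(n^{-2})$.

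Schoenberg \cite{Sch} made the diminution of variation a guiding principle for approximation methods. For splines of fixed degree and mesh size $h$, it is compatible with an error of order $h^2$, cf. \cite{MS}. For polynomials, two well known results suggest that $1/n$ cannot be improved. Berens and DeVore \cite{BD} proved that $Le_2\ge B_ne_2$ whenever a positive operator $L:C[0,1]\to\Pi_n$ fixes $1$ and $x$ and preserves convexity of all orders; see \cite{AR} for an extension to Chebyshev spaces. By the optimality theorem of Carnicer and Pe\~na \cite{CP}, the same inequality holds if $L$ fixes $1$ and $x$ and has the form $Lf=\sum f(t_k)b_k$, where $(b_k)$ is a normalized totally positive basis of $\Pi_n$. On the other hand, if only monotonicity and convexity are to be preserved, then the operators of DeVore and Yu \cite{DY} and Leviatan \cite{Lev} attain the order $n^{-2}$. The basic question thus lies in between: how fast can variation diminishing operators into $\Pi_n$ converge? As far as we know, no order better than $1/n$ has been obtained before.

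Our starting point is the theory of Aldaz, Kounchev and Render \cite{AKR}. Recall that a subspace $U_m\subset C^m[0,1]$ of dimension $m+1$ is an \emph{extended Chebyshev space} if its nonzero elements have at most $m$ zeros in $[0,1]$, counting multiplicities. It is shown in \cite{AKR} that every chain $\langle1\rangle\subset\langle1,x\rangle\subset U_2\subset\dots\subset U_m$ of such spaces gives rise to a generalized Bernstein operator onto $U_m$, which fixes $1$ and $x$ and has the shape preserving properties of the classical one. Convergence is left open in \cite{AKR}; for nested sequences of spaces it was later studied in \cite{AM}. Here we use the freedom to choose the space in order to gain speed, and we make the choice \emph{inside} $\Pi_n$.

Our first main result (Theorems \ref{main} and \ref{bern}) says that $\Pi_n$ contains an extended Chebyshev space, of dimension about $(n/\log n)^{2/3}$, whose Bernstein operator $L_n$ satisfies
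\begin{equation}\label{intro1}
S(L_nf)\le S(f)\quad\text{and}\quad\|L_nf-f\|\le C\,\omega_2\Big(f,\Big(\frac{\log n}n\Big)^{2/3}\Big)
\end{equation}
for all $f\in C[0,1]$. Here $\|\cdot\|$ is the uniform norm and $\omega_2$ is the second modulus of smoothness. For $B_n$, the corresponding estimate holds with $\omega_2(f,n^{-1/2})$ and no better. There is no conflict with the results quoted above, since the range of $L_n$ is a proper subspace of $\Pi_n$, and $L_n$ need not preserve convexity of higher order.

The second main result (Theorem \ref{main} and Corollary \ref{sharp}) concerns operators for which $S(Lf)\le S(f)$ is required only when $S(f)\le r$. We construct such operators with
\begin{equation}\label{intro2}
\|Lf-f\|\le C\,\omega_2\Big(f,\frac{\sqrt r\,\log n}n\Big),
\end{equation}
and we prove that the order $\log n/n$ is the best possible for every fixed $r\ge1$. In particular, no variation diminishing polynomial operator attains the Jackson order $\omega_2(f,1/n)$. Whether the exponent $2/3$ in (\ref{intro1}) is optimal remains open.

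Section 2 reduces the problem to finding a totally positive system of polynomials concentrated near the points $k/m$. Gaussians of width $1/m$ are totally positive and concentrated in this way. But they become as small as $e^{-m^2}$, and approximating them with that accuracy requires a degree of order $m^2$, which only returns the classical rate. The key step, in Section 3, is the construction of an equally concentrated and equally smooth kernel whose total positivity on a fine grid survives \emph{arbitrary} perturbations of size $\exp(-Cm\log^2m)$. In Section 4 we approximate this kernel by polynomials of degree $O(m^{3/2}\log m)$. We then pass from the grid to the interval by means of $B_{m^2}$, which does not raise the degree of a polynomial. Section 5 deals with generalized Bernstein operators, and Section 6 contains the lower bound.

Apart from standard facts on total positivity and entire functions, and the results of \cite{AKR} and \cite{CP} used in Section 5, the paper is self-contained. The letters $C$ and $c$ stand for positive absolute constants, whose values may change from line to line.

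\section{Variation diminishing operators and total positivity}

Zeros are discarded when sign changes of a function or a sequence are counted.

\begin{definition}
{\rm Let $1\le r\le\infty$. We denote by $\mathcal V_{n,r}$ the class of linear operators $L:C[0,1]\to\Pi_n$ which fix $1$ and $x$ and satisfy $S(Lf)\le S(f)$ whenever $S(f)\le r$. We put
\[
\sigma(L):=\|Le_2-e_2\|^{1/2}\quad\text{and}\quad\sigma_{n,r}:=\inf\{\sigma(L):L\in\mathcal V_{n,r}\}.
\]}
\end{definition}

Thus $\mathcal V_{n,\infty}$ consists of the variation diminishing operators. It contains $B_n$, and $\sigma(B_n)=1/(2\sqrt n)$. The next lemma shows that $\sigma(L)$ governs the rate of approximation.

\begin{lemma}\label{basic}
Let $L\in\mathcal V_{n,r}$. Then $Lf(x)=\int f\,d\mu_x$, where $\mu_x$ is a probability measure on $[0,1]$ with mean $x$ and variance at most $\sigma(L)^2$. Moreover, $Lf(0)=f(0)$ and
\[
\|Lf-f\|\le C\,\omega_2(f,\sigma(L))\quad\text{for all }f\in C[0,1].
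\]
\end{lemma}

\begin{proof}
Let $f\ge0$, and suppose that $Lf$ takes a negative value. Since $Lf+t=L(f+t)$ has no sign change for any $t\ge0$, the function $Lf$ must be a constant $-t_0<0$. But then $L$ maps $f+2t_0x\ge0$ to $t_0(2x-1)$, which changes sign. Hence $L$ is positive. The statements on $\mu_x$ follow, and $\mu_0$ is the Dirac measure at $0$ because its mean is $0$. Finally, $\|L\|=1$, and Taylor's formula gives $\|Lg-g\|\le\frac12\sigma(L)^2\|g''\|$ for $g\in C^2[0,1]$. The estimate now follows from the equivalence of $\omega_2$ with the $K$-functional, see \cite[Chapter 6]{DL}.
\end{proof}

A matrix or kernel is \emph{totally positive} if all its minors are non-negative, and it is $STP_\rho$ if all its minors of order at most $\rho$ are strictly positive. A finite sequence of functions $(b_k)$ is called $STP_\rho$ if the kernel $b_k(x)$, $0<x<1$, has this property. We allow $\rho=\infty$. We shall use the following classical facts, cf. \cite{Karl}, \cite{Pin}.

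\begin{enumerate}
\item[(a)] (Fekete) A finite matrix is $STP_\rho$ provided its minors of order at most $\rho$ with consecutive rows and consecutive columns are positive.
\item[(b)] By the Cauchy--Binet formula, a composition of totally positive kernels is totally positive. The kernel $e^{-(x-y)^2}$ is totally positive, and so is the kernel on $\mathbb Z\times\mathbb Z$ which equals $q^{i-j}$ for $i\ge j$ and $0$ otherwise, where $q>0$. The Bernstein basis of $\Pi_N$ is $STP_\infty$.
\item[(c)] If $(b_k)$ is $STP_\rho$ and $S((c_k))\le\rho-1$, then $S(\sum c_kb_k)\le S((c_k))$.
\end{enumerate}

The recurrence in the next lemma is the usual integral recurrence for B-spline type bases, see e.g. \cite{BP}. We include the proof in order to keep track of the order of positivity.

\begin{lemma}\label{integ}
Let $\varphi_1,\dots,\varphi_d\in C[0,1]$ be $STP_\rho$, where $\rho\ge2$, and assume that $\int_0^1\varphi_k=1$ for each $k$. Put $Q_0:=1$, $Q_{d+1}:=0$, and $Q_k(x):=\int_0^x\varphi_k$ for $k=1,\dots,d$. Then the functions $\psi_k:=Q_k-Q_{k+1}$, $k=0,\dots,d$, are $STP_{\rho-1}$ and add up to $1$.
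\end{lemma}

\begin{proof}
On $(0,1)$, $Q_k$ is the distribution function of a probability measure $\lambda_k$. Here $\lambda_0$ and $\lambda_{d+1}$ are the Dirac measures at $0$ and $1$, and the remaining $\lambda_k$ have density $\varphi_k$. Let $j\le\rho-1$. Given $0<x_1<\dots<x_j<1$, let $I_0,\dots,I_j$ be the intervals into which these points divide $[0,1]$, and consider the matrix
\[
\big(\lambda_{k+s}(I_i)\big)_{s,i=0,\dots,j}.
\]
Replace its columns by their partial sums, and then subtract from each row, except the last, the following one. This shows that its determinant equals $\det(\psi_{k+s}(x_i))$, where $0\le s\le j-1$ and $1\le i\le j$.

On the other hand, a row belonging to $\lambda_0$ is $(1,0,\dots,0)$, and one belonging to $\lambda_{d+1}$ is $(0,\dots,0,1)$. After expanding along these rows, if they occur, the determinant becomes the integral over a product of consecutive intervals $I_i$ of a minor of $(\varphi_k)$ of order at most $j+1$. Hence it is positive, and (a) applies.
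\end{proof}

Integrating twice, we obtain an operator. As in \cite{DY}, it rounds off each corner of a broken line which interpolates $f$.

\begin{proposition}\label{reduce}
Let $m\ge3$ and $\rho\ge3$. Suppose that $\varphi_1,\dots,\varphi_{m-1}\in\Pi_{n-2}$ are $STP_\rho$ and satisfy
\begin{equation}\label{moment}
\int_0^1\varphi_k(y)\,dy=1,\qquad\int_0^1\Big|y-\frac km\Big|^4\varphi_k(y)\,dy\le\frac C{m^4}.
\end{equation}
Then there are nodes $0=t_0<t_1<\dots<t_m=1$ and an $STP_{\rho-2}$ system $b_0,\dots,b_m\in\Pi_n$, with $b_k''\in\langle\varphi_1,\dots,\varphi_{m-1}\rangle$, such that
\begin{equation}\label{defL}
Lf:=\sum_{k=0}^mf(t_k)\,b_k
\end{equation}
fixes $1$ and $x$ and satisfies $\sigma(L)\le C/m$. Furthermore, $S(Lf)\le S(f)$ whenever $S(f)\le\rho-3$.
\end{proposition}

\begin{proof}
Let $T_k$ be a random variable with density $\varphi_k$, let $t_k:=\mathbb ET_k$ for $1\le k\le m-1$, and put $t_0:=0$, $t_m:=1$. Let $Q_k$ and $\psi_0,\dots,\psi_{m-1}$ be as in Lemma \ref{integ}. Then $\int_0^1Q_k=1-t_k$, so $t_{k+1}-t_k=\int_0^1\psi_k>0$. Apply the lemma once more, to the functions $\psi_k/(t_{k+1}-t_k)$, and call the resulting system $b_0,\dots,b_m$. Summation by parts gives
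\begin{equation}\label{deriv}
Lf(0)=f(0),\qquad(Lf)'=\sum_{k=0}^{m-1}\frac{f(t_{k+1})-f(t_k)}{t_{k+1}-t_k}\,\psi_k.
\end{equation}
Hence $L$ fixes $1$ and $x$. The assertion on sign changes follows from (c).

Let $\Lambda$ be the broken line interpolating $e_2$ at the nodes, and write $\delta_k:=t_{k+1}-t_{k-1}$. Using (\ref{deriv}) for the second formula, we have
\[
\Lambda(x)=t_1x+\sum_{k=1}^{m-1}\delta_k(x-t_k)_+,\qquad Le_2(x)=t_1x+\sum_{k=1}^{m-1}\delta_k\,\mathbb E(x-T_k)_+.
\]
By (\ref{moment}), $|t_k-k/m|\le C/m$ and $\mathbb E|T_k-t_k|^4\le Cm^{-4}$. Thus $\delta_k\le C/m$ and $0\le\Lambda-e_2\le Cm^{-2}$. Moreover,
\[
0\le\mathbb E(x-T_k)_+-(x-t_k)_+\le\mathbb E\big(|T_k-t_k|-|x-t_k|\big)_+\le\frac{C}{m\,(1+m|x-t_k|)^{3}},
\]
where we used that $(u-d)_+\le\min\{u,u^4/d^3\}$ for $u,d>0$. Multiplying by $\delta_k$ and summing over $k$, we get $0\le Le_2-\Lambda\le Cm^{-2}$.
\end{proof}

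\section{A kernel whose total positivity is stable}

In this section we fix integers $3\le\rho\le m$ and set
\[
q:=\frac1{2\rho},\qquad G(x):=e^{-x^2}.
\]
Let $g(y):=(1-q)q^y$ for integers $y\ge0$, and $g(y):=0$ for $y<0$. Let $X$ and $X'$ be independent random variables whose distribution is the $\rho$-fold convolution $g^{*\rho}$, and let $\nu$ be the distribution of $X-X'$. Denote by $\ell$ the least integer with $2^\ell\ge\rho$. Taking independent $Z_0,\dots,Z_\ell$ with distribution $\nu$, we define
\begin{equation}\label{defbeta}
Y:=\sum_{i=0}^\ell2^{-i}Z_i,\qquad\beta(x):=\mathbb E\,G(x-Y).
\end{equation}

Let $(c_k)_{k\in\mathbb Z}$ be a finitely supported sequence. The function $\sum c_k\beta(x-k)$ is obtained by a finite subdivision process, followed by Gaussian smoothing. Namely, let $v_0:=\nu*(c_k)$ on $\mathbb Z$, and for $i=1,\dots,\ell$ let
\begin{equation}\label{subdiv}
v_i(y):=\sum_{y'\in2^{1-i}\mathbb Z}\nu\big(2^i(y-y')\big)\,v_{i-1}(y'),\qquad y\in2^{-i}\mathbb Z.
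\end{equation}
Then
\begin{equation}\label{smooth}
\sum_kc_k\beta(x-k)=\sum_{y\in2^{-\ell}\mathbb Z}v_\ell(y)\,G(x-y).
\end{equation}
By (b), the kernel $\beta(x-k)$ is totally positive on $\mathbb R\times\mathbb Z$. Subdivision with totally positive masks is a known source of such kernels, cf. \cite{GM}. What matters here is the choice of the mask. It keeps the width of $\beta$ bounded, while it allows the following quantitative form of total positivity: a large coefficient $c_k$ can be detected anywhere, from a few samples which are very close to each other. We begin with the width.

\begin{lemma}\label{width}
We have $c\,e^{-x^2}\le\beta(x)\le Ce^{-|x|}$ for all real $x$. Furthermore, if $a:=\log(1/q)-1/m$, then $\mathbb Ee^{a|Y|}\le m^{C\rho}$.
\end{lemma}

\begin{proof}
For $qe^t<1$ we have $\mathbb Ee^{tX}=(1-q)^\rho(1-qe^t)^{-\rho}$. Hence, for $|t|\le1$,
\[
\mathbb Ee^{tZ_0}=\Big(1-\frac{2q(\cosh t-1)}{(1-q)^2}\Big)^{-\rho}\le e^{2t^2},
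\]
and so $\mathbb Ee^{|Y|}\le2e^3$. The upper bound for $\beta$ follows from $G(x-Y)\le e^{1/4+|Y|-|x|}$. The lower bound follows from Jensen's inequality, which gives $\beta(x)\ge\exp(-x^2-\mathbb EY^2)$. Finally, $Y$ is symmetric and
\[
\mathbb Ee^{aY}\le\prod_{i=0}^\ell\mathbb Ee^{2^{-i}aX}\le(1-e^{-1/m})^{-\rho}(1-\sqrt q)^{-\rho\ell}\le(2m)^\rho(2\rho)^\rho.\qedhere
\]
\end{proof}

Convolution of a summable sequence $v$ with $g$ does not increase the number of sign changes, since $q^{-y}(g*v)(y)$ is the sequence of partial sums of $(1-q)q^{-y}v(y)$. By reflection and iteration, the same holds for $\nu$. The next lemma shows that a sequence with few sign changes cannot produce too much cancellation in this convolution.

\begin{lemma}\label{onestep}
Let $v$ be a summable sequence on $\mathbb Z$ with $S(v)\le\rho-1$, and let $i$ and $y_0$ be integers with $|y_0-i|\le5m$. Then there is an integer $y$ with $|y-y_0|\le2\rho-2$ and
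\[
|(\nu*v)(y)|\ge m^{-C\rho}q^{|y_0-i|}\,|v(i)|.
\]
\end{lemma}

\begin{proof}
By symmetry we may assume that $y_0\ge i$. Let $\tilde v:=g^{*\rho}*v$. We claim that
\begin{equation}\label{onesided}
\max_{y_0-\rho<y\le y_0}|\tilde v(y)|\ge m^{-C\rho}q^{y_0-i}\,|v(i)|.
\end{equation}
Choose a polynomial $p$ of degree at most $\rho-1$, with all its zeros in $\mathbb Z+\frac12$, such that $pv\ge0$ on $\mathbb Z$ and $|p(i)|=1$. Its zeros are at distance at least $1/2$ from $i$, so
\[
|p(y)|\le(1+2|y-i|)^{\rho-1}.
\]
Define $\phi(y):=q^{i-y}p(y)$ for $y\le y_0$, and $\phi(y):=0$ for $y>y_0$. This sequence is summable, and $\sum\phi v\ge|v(i)|$, because no term of the sum is negative.

Let $Du(y):=u(y)-qu(y-1)$, with adjoint $D^*u(y)=u(y)-qu(y+1)$. Then $D^\rho\tilde v=(1-q)^\rho v$, where $(1-q)^\rho\ge1/2$. Moreover,
\[
(D^*)^\rho\phi(y)=q^{i-y}\sum_{0\le s\le\rho,\ y+s\le y_0}(-1)^s\binom\rho s\,p(y+s).
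\]
This vanishes for $y>y_0$. It also vanishes for $y\le y_0-\rho$, since $\deg p<\rho$. At the remaining $\rho$ points its modulus is at most $m^{C\rho}q^{i-y_0}$. Therefore
\[
\tfrac12|v(i)|\le\sum\phi\cdot D^\rho\tilde v=\sum(D^*)^\rho\phi\cdot\tilde v\le\rho\,m^{C\rho}q^{i-y_0}\max_{y_0-\rho<y\le y_0}|\tilde v(y)|,
\]
which proves (\ref{onesided}).

Let the maximum be attained at $y_1$. The sequence $\nu*v$ is the convolution of $\tilde v$ with the reflection of $g^{*\rho}$, and $S(\tilde v)\le\rho-1$. So we may apply the mirror image of (\ref{onesided}) to $\tilde v$, with both $i$ and $y_0$ replaced by $y_1$. This completes the proof.
\end{proof}

Lemma \ref{onestep} moves a large value to within $2\rho$ lattice steps of any prescribed point. Each refinement of the lattice then halves this distance, until the large value is close enough to be seen through the Gaussian.

\begin{proposition}\label{visible}
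There is an absolute constant $C_1$ such that the following holds with $\eta:=\exp(-C_1\rho\log^2m)$. Let $1\le j\le\rho$, let $c_1,\dots,c_{m-1}$ have at most $j-1$ sign changes, and put $u(x):=\sum_kc_k\beta(x-k)$. Then for every $x_0\in[0,m]$,
\[
\max_{0\le s\le j-1}\Big|u\Big(x_0+\frac sm\Big)\Big|\ge\eta\,\max_k|c_k|\,q^{|x_0-k|}.
\]
\end{proposition}

\begin{proof}
Fix $k$. The sequences $v_0,\dots,v_\ell$ in (\ref{subdiv}) are summable and have at most $j-1$ sign changes. We claim that there are points $y_i\in2^{-i}\mathbb Z$ with $|y_i-x_0|\le2\rho\,2^{-i}$ such that
\[
|v_0(y_0)|\ge m^{-C\rho}q^{|x_0-k|}|c_k|,\qquad|v_i(y_i)|\ge m^{-C\rho}|v_{i-1}(y_{i-1})|\quad(1\le i\le\ell).
\]
For $i=0$, apply Lemma \ref{onestep} from $k$ towards an integer nearest to $x_0$. For $i\ge1$, extend $v_{i-1}$ by zero to $2^{-i}\mathbb Z$, and apply the lemma on this lattice, from $y_{i-1}$ towards a lattice point nearest to $x_0$. These two points are at most $5\rho$ lattice steps apart, and $q^{5\rho}\ge m^{-C\rho}$, so the claim follows. Since $\ell\le C\log m$, the point $y_*:=y_\ell$ satisfies
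\begin{equation}\label{near}
|y_*-x_0|\le2,\qquad|v_\ell(y_*)|\ge\exp(-C\rho\log^2m)\,q^{|x_0-k|}|c_k|.
\end{equation}

Next, choose $z_1,\dots,z_d\in2^{-\ell}(\mathbb Z+\frac12)$, with $d\le j-1$, such that $v_\ell(y)\prod_i(y-z_i)$ does not change sign on $2^{-\ell}\mathbb Z$. Put $\zeta(y):=e^{2(y-x_0)/m}$, and expand
\[
R(y):=\prod_{i=1}^d\frac{\zeta(y)-\zeta(z_i)}{1+\zeta(z_i)}=\sum_{s=0}^d\alpha_s\zeta(y)^s.
\]
Clearly $\sum|\alpha_s|\le1$. From (\ref{smooth}) and $G(x_0+s/m-y)=G(x_0-y)\,e^{-s^2/m^2}\zeta(y)^s$ we obtain
\[
\sum_{s=0}^d\alpha_se^{s^2/m^2}u\Big(x_0+\frac sm\Big)=\sum_{y\in2^{-\ell}\mathbb Z}v_\ell(y)\,G(x_0-y)\,R(y).
\]
The left hand side has modulus at most $e\max_s|u(x_0+s/m)|$. The terms on the right all have the same sign, so the modulus of the sum is at least $e^{-4}|v_\ell(y_*)R(y_*)|$. Since $|y_*-z_i|\ge2^{-\ell-1}\ge1/(4m)$, each factor of $R(y_*)$ has modulus at least
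\[
\min\{1,\zeta(y_*)\}\,\frac{|\zeta(y_*)-\zeta(z_i)|}{\zeta(y_*)+\zeta(z_i)}=\min\{1,\zeta(y_*)\}\tanh\frac{|y_*-z_i|}m\ge\frac c{m^2}.
\]
Thus $|R(y_*)|\ge m^{-C\rho}$, and the result follows from (\ref{near}).
\end{proof}

We can now prove the stability property. No regularity is assumed of the perturbation.

\begin{theorem}\label{stable}
Let $\eta$ be as in Proposition \ref{visible}, and let $P:[-m,m]\to\mathbb R$ satisfy
\begin{equation}\label{close}
|P(x)-\beta(x)|\le\frac\eta{4m^2}\,q^{|x|}\quad\text{for }|x|\le m.
\end{equation}
Then the matrix
\begin{equation}\label{matrix}
\big(P(i/m-k)\big),\qquad k=1,\dots,m-1,\quad i=0,\dots,m^2,
\end{equation}
is $STP_\rho$, and each of its entries lies between $\frac12\beta(i/m-k)$ and $\frac32\beta(i/m-k)$.
\end{theorem}

\begin{proof}
For $0\le t\le1$ let $P_t:=\beta+t(P-\beta)$. Consider a square submatrix of $(P_t(i/m-k))$ of order $j\le\rho$, whose columns correspond to consecutive points $x_s=x_0+s/m$, $0\le s\le j-1$. Suppose that it is singular. Then there is a nonzero sequence $(c_k)$, with at most $j$ nonzero terms, such that $\sum_kc_kP_t(x_s-k)=0$ for all $s$. Since $|x_s-x_0|<1$ and $1/q\le2m$, it follows from (\ref{close}) that
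\[
\Big|\sum_kc_k\beta(x_s-k)\Big|\le\frac\eta{4m^2}\sum_k|c_k|\,q^{|x_s-k|}\le\frac\eta2\max_k|c_k|\,q^{|x_0-k|}
\]
for all $s$. This contradicts Proposition \ref{visible}.

So the determinant of the submatrix does not vanish for any $t\in[0,1]$. It is non-negative at $t=0$, hence positive at $t=1$, and (a) shows that (\ref{matrix}) is $STP_\rho$. Finally, the case $j=1$ of Proposition \ref{visible} gives $\beta(i/m-k)\ge\eta\,q^{|i/m-k|}$. Together with (\ref{close}), this proves the last assertion.
\end{proof}

\section{Construction of the polynomial operators}

We retain the notation of Section 3. Our next task is to satisfy (\ref{close}) with a polynomial of low degree. The weight $q^{|x|}$ is handled by the classical device of multiplying dilates of $\sin x/x$.

\begin{lemma}\label{approx}
There is a polynomial $P$ of degree at most $Cm\sqrt\rho\,\log m$ which satisfies (\ref{close}).
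\end{lemma}

\begin{proof}
Write $|x|_m:=\min\{|x|,m\}$, and note that $|x|_m\le|x-y|_m+|y|$. Let $A:=\lceil4\log(1/q)\rceil$, so that $A\le C\sqrt\rho$, and let $J:=\lfloor\log_2m\rfloor$. Define
\[
w(x):=\prod_{i=0}^J\Big(\frac{\sin(e\,2^{-i}x)}{e\,2^{-i}x}\Big)^{2^iA}.
\]
All factors are bounded by $1$, and the $i$-th one is at most $e^{-2^iA}$ in modulus for $|x|\ge2^i$. Hence
\begin{equation}\label{wdecay}
|w(x)|\le e^{A/2}e^{-A|x|_m/2}\quad\text{for all }x\in\mathbb R.
\end{equation}
Put $\Omega:=K\sqrt\rho\,\log m$, where $K$ is a large absolute constant to be fixed below. We require that $\Omega\ge eA(J+1)$. Then $w$ is the Fourier transform of a probability measure supported in $[-\Omega,\Omega]$. Consequently, the integrable function
\[
\kappa(x):=w(x)\,\frac{\sin2\Omega x}{\pi x}
\]
has a Fourier transform $\hat\kappa(\xi)=\int\kappa(x)e^{-i\xi x}dx$ which takes values in $[0,1]$, equals $1$ for $|\xi|\le\Omega$, and vanishes for $|\xi|\ge3\Omega$.

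We estimate $\kappa*G-G$ in two ways. Since $\hat G(\xi)=\sqrt\pi\,e^{-\xi^2/4}$, Fourier inversion gives
\[
|(\kappa*G-G)(x)|\le e^{-\Omega^2/4}.
\]
On the other hand, $|\kappa|\le\Omega|w|$ and (\ref{wdecay}) give
\[
|(\kappa*G-G)(x)|\le\Omega\,e^{CA^2}e^{-A|x|_m/2}.
\]
Let $a$ be as in Lemma \ref{width}, so $a\le A/4$. Taking the geometric mean of the two bounds, we obtain
\[
|(\kappa*G-G)(x)|\le\varepsilon\,e^{-a|x|_m},\qquad\varepsilon:=\Omega^{1/2}e^{C\rho-\Omega^2/8}.
\]
Now put $\tilde\beta:=\kappa*\beta$. By (\ref{defbeta}) and Lemma \ref{width}, for $|x|\le m$ we have
\[
|\tilde\beta(x)-\beta(x)|\le\varepsilon\,\mathbb Ee^{-a|x-Y|_m}\le\varepsilon\,e^{-a|x|}\,\mathbb Ee^{a|Y|}\le e\,\varepsilon\,m^{C\rho}q^{|x|}.
\]
Since $\Omega^2=K^2\rho\log^2m$, this is at most $\eta\,q^{|x|}/(8m^2)$ if $K$ is large enough.

The Fourier transform of $\tilde\beta$ is supported in $[-3\Omega,3\Omega]$ and bounded in modulus by $\hat G$. Hence $|\tilde\beta^{(d)}|\le(3\Omega)^d$ on $\mathbb R$ for every $d$. Take $d:=\lceil3e^2\Omega m\rceil$, and let $P$ be the Taylor polynomial of $\tilde\beta$ at $0$ of degree $d-1$. On $[-m,m]$,
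\[
|P-\tilde\beta|\le\frac{(3\Omega m)^d}{d!}\le e^{-d}\le\frac\eta{8m^2}\,q^m.
\]
The last inequality holds for large $K$, because $d\ge Km\sqrt\rho\,\log m$, while both $m\log(1/q)$ and $\rho\log^2m$ are at most $Cm\sqrt\rho\,\log m$. Thus $P$ satisfies (\ref{close}).
\end{proof}

Theorem \ref{stable} gives information only on a grid. The classical Bernstein operator converts it into total positivity on the interval, at no cost in degree.

\begin{proposition}\label{system}
Let $3\le\rho\le m$, let $N:=m^2$, and let $P$ be as in Lemma \ref{approx}. For $k=1,\dots,m-1$ define
\begin{equation}\label{defphi}
\varphi_k(x):=\gamma_k\sum_{i=0}^NP\Big(\frac im-k\Big)\binom Nix^i(1-x)^{N-i},
\end{equation}
where $\gamma_k>0$ is chosen so that $\int_0^1\varphi_k=1$. Then $\deg\varphi_k\le Cm\sqrt\rho\,\log m$, the system $(\varphi_k)$ is $STP_\rho$, and (\ref{moment}) holds.
\end{proposition}

\begin{proof}
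Up to the factor $\gamma_k$, the function $\varphi_k$ is the image of the polynomial $P(mx-k)$ under $B_N$. Since $B_N$ maps each $\Pi_d$ into itself, we have $\deg\varphi_k\le\deg P$. The system is $STP_\rho$ by Theorem \ref{stable} and the Cauchy--Binet formula.

Each function $(N+1)\binom Niy^i(1-y)^{N-i}$ is a beta density, whose fourth moment about $i/N$ is at most $CN^{-2}=Cm^{-4}$. The function $\varphi_k$ is a convex combination of these densities, with weights proportional to $P(i/m-k)$. By Theorem \ref{stable} and Lemma \ref{width},
\[
\sum_{i=0}^NP\Big(\frac im-k\Big)\ge cm,\qquad\sum_{i=0}^NP\Big(\frac im-k\Big)\Big|\frac im-k\Big|^4\le Cm,
\]
where for the first bound we keep only the terms with $|i/m-k|\le1$. Since $i/N-k/m=(i/m-k)/m$, we obtain (\ref{moment}).
\end{proof}

\begin{theorem}\label{main}
For all integers $n\ge2$ and $r\ge1$,
\[
\sigma_{n,\infty}\le C\Big(\frac{\log n}n\Big)^{2/3}\quad\text{and}\quad\sigma_{n,r}\le C\,\frac{\sqrt r\,\log n}n.
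\]
In particular, there is an operator in $\mathcal V_{n,\infty}$ satisfying (\ref{intro1}), and an operator in $\mathcal V_{n,r}$ satisfying (\ref{intro2}).
\end{theorem}

\begin{proof}
By Propositions \ref{system} and \ref{reduce}, there is an absolute constant $C_2\ge1$ with the following property. Whenever $3\le\rho\le m$ and $C_2m\sqrt\rho\,\log m\le n$, there is an operator $L$ into $\Pi_n$ which fixes $1$ and $x$, has $\sigma(L)\le C/m$, and satisfies $S(Lf)\le S(f)$ for $S(f)\le\rho-3$. If $\rho=m$, then the $m-1$ functions $\varphi_k$ are $STP_\infty$, so in this case $L\in\mathcal V_{n,\infty}$.

For the first estimate, take $m:=\lfloor(n/(C_2\log n))^{2/3}\rfloor$ and $\rho:=m$. For the second, take $m:=\lfloor n/(C_2\sqrt{r+3}\,\log n)\rfloor$ and $\rho:=\min\{r+3,m\}$. In either case, if $m<3$ then the asserted bound is at least an absolute constant, and $B_n$ will do. The last statement follows from Lemma \ref{basic}.
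\end{proof}

\begin{remark}
{\rm By (\ref{deriv}), all the operators just constructed preserve monotonicity. They also preserve convexity, since $(Lf)''$ is the combination of the positive functions $\varphi_k$ whose coefficients are the differences of consecutive slopes in (\ref{deriv}).}
\end{remark}

\section{Bernstein operators for extended Chebyshev spaces of polynomials}

Let $U_m$ be an extended Chebyshev space over $[0,1]$ of dimension $m+1$. A \emph{Bernstein basis} of $U_m$ consists of functions $p_0,\dots,p_m\in U_m$ such that $p_i$ has a zero of exact order $i$ at $0$ and of exact order $m-i$ at $1$. We need two known results.

First, suppose that there is a chain $\langle1\rangle\subset\langle1,x\rangle\subset U_2\subset\dots\subset U_m$ of extended Chebyshev spaces with $\dim U_j=j+1$. By \cite[Corollary 7]{AKR}, there are a non-negative Bernstein basis $(p_i)$ and nodes $0=\tau_0<\dots<\tau_m=1$ such that the \emph{generalized Bernstein operator}
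\[
B_{U_m}f:=\sum_{i=0}^mf(\tau_i)\,p_i
\]
fixes $1$ and $x$. The basis $(p_i)$ is totally positive, see \cite[Section 4]{AKR}, so $B_{U_m}$ is variation diminishing.

Second, $(p_i)$ is the normalized B-basis of $U_m$, cf. \cite{CMP}. By the theorem of Carnicer and Pe\~na \cite{CP}, every totally positive basis $(b_k)$ of $U_m$ with $\sum b_k=1$ therefore has the form
\begin{equation}\label{opt}
b_k=\sum_{i=0}^mH_{ik}\,p_i\quad\text{with all }H_{ik}\ge0.
\end{equation}

\begin{theorem}\label{bern}
For every $m\ge3$ there is a chain $\langle1\rangle\subset\langle1,x\rangle\subset U_2\subset\dots\subset U_m$ of extended Chebyshev spaces over $[0,1]$, with $\dim U_j=j+1$, consisting of polynomials of degree at most $Cm^{3/2}\log m$, such that
\[
\|B_{U_m}f-f\|\le C\,\omega_2(f,1/m)\quad\text{for all }f\in C[0,1].
\]
\end{theorem}

\begin{proof}
Let $(\varphi_k)$ be the system of Proposition \ref{system} with $\rho=m$. For $j=1,\dots,m-1$ put
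\[
W_j:=\langle\varphi_1,\dots,\varphi_j\rangle,\qquad U_{j+1}:=\{u:u''\in W_j\}.
\]
We show that a nonzero $u\in W_j$ has at most $j-1$ zeros in $[0,1]$, counting multiplicities. Let $(a_i)_{i=0}^N$ be its coefficients in the Bernstein basis of $\Pi_N$. By (\ref{defphi}), they form a nontrivial combination of the first $j$ rows of the matrix (\ref{matrix}), all of whose minors are positive. If $u$ vanishes to order $d_0$ at $0$ and to order $d_1$ at $1$, then the first $d_0$ and the last $d_1$ coefficients are zero. By Descartes' rule, $u$ has at most $S((a_i))$ zeros in $(0,1)$.

Suppose that $d_0+d_1+S((a_i))\ge j$. Then there are $j+1$ indices along which the $a_i$ alternate in sign in the weak sense. The corresponding $j+1$ columns of the first $j$ rows satisfy a linear relation with strictly alternating coefficients. So these $a_i$ must all vanish, which is impossible because the minors of order $j$ are nonzero. Hence $W_j$ is an extended Chebyshev space, and by Rolle's theorem so is $U_{j+1}$.

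The functions $b_0,\dots,b_m$ of Proposition \ref{reduce} form a totally positive basis of $U_m$ with sum $1$, so (\ref{opt}) holds. Let $L$ be the operator (\ref{defL}). Comparing coefficients in $L1=B_{U_m}1$ and $Lx=B_{U_m}x$, we find that $\sum_kH_{ik}=1$ and $\sum_kH_{ik}t_k=\tau_i$. Jensen's inequality gives $\tau_i^2\le\sum_kH_{ik}t_k^2$, and therefore
\[
e_2\le B_{U_m}e_2\le Le_2.
\]
Thus $\sigma(B_{U_m})\le\sigma(L)\le C/m$, and Lemma \ref{basic} completes the proof.
\end{proof}

In order to approximate every $f$ with $\|f''\|\le1$ to within $Cm^{-2}$, the classical operator needs about $m^2$ values of $f$, and polynomials of degree about $m^2$. The operator $B_{U_m}$ needs $m+1$ values, just as a broken line does, and degree $O(m^{3/2}\log m)$.

\section{A lower bound}

We now show that the logarithm in (\ref{intro2}) is necessary, already for $r=1$. The diminution of a single sign change forces certain polynomials to decay exponentially. Such decay costs a logarithmic factor in the degree, a phenomenon known from the work of Ivanov and Totik \cite{IT} on fast decreasing polynomials.

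\begin{theorem}\label{lower}
If $n\ge2$ and $L\in\mathcal V_{n,1}$, then $\sigma(L)\ge c\log n/n$.
\end{theorem}

\begin{proof}
Put $h:=2\sigma(L)$. Then $h>0$, since otherwise $L$ would be the identity, by Lemma \ref{basic}. We may assume that $h<1/42$. By Chebyshev's inequality, the measures of Lemma \ref{basic} satisfy
\begin{equation}\label{cheb}
\mu_x\big([x-h,x+h]\big)\ge3/4.
\end{equation}
Choose a continuous $f$ with $0\le f\le1$, equal to $1$ on $[0,\frac12+h]$ and to $0$ on $[\frac12+2h,1]$. The polynomial $p:=Lf$ satisfies $0\le p\le1$ on $[0,1]$, and $p(\frac12)\ge\frac34$. We claim that
\begin{equation}\label{third}
p(y)\le\tfrac13\,p(x)\quad\text{whenever }x\ge\tfrac12+4h\text{ and }x+3h\le y\le1.
\end{equation}
Let $\chi$ be continuous, with $0\le\chi\le1$, equal to $1$ on $[x-h,x+h]$ and to $0$ outside $(x-2h,x+2h)$. By (\ref{cheb}), $L\chi(x)\ge\frac34$ and $L\chi(y)\le\frac14$. Take $\theta>\frac43p(x)$. The function $f-\theta\chi$ has one sign change, and its image under $L$ is positive at $0$ and negative at $x$. Hence the image is non-positive at $y$, and so $p(y)\le\theta/4$. This proves (\ref{third}). By iteration,
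\[
p(y)\le\exp\Big(-\frac{y-1/2}{6h}\Big)\quad\text{for }\tfrac12+14h\le y\le1.
\]

Let $F(t):=p((1+\sin t)/2)$. This is a trigonometric polynomial of degree at most $n$, with $0\le F\le1$ on $\mathbb R$ and $F(0)\ge\frac34$. Since $\frac12\sin t\ge t/3$ on $[0,1]$, we have
\[
\log F(t)\le-\frac t{18h}\quad\text{for }42h\le t\le1.
\]
For non-real $z$, the Poisson inequality for functions of exponential type (see \cite[Chapter 6]{Boas}) states that
\[
\log|F(z)|\le|\operatorname{Im}z|\Big(n+\frac1\pi\int_{-\infty}^\infty\frac{\log F(t)}{|t-z|^2}\,dt\Big).
\]
The integrand is non-positive. If $|z|=h$ and $t\ge42h$, then $|t-z|^2\le2t^2$. Thus, on the circle $|z|=h$,
\[
\log|F(z)|\le|\operatorname{Im}z|\Big(n-\frac1{36\pi h}\log\frac1{42h}\Big).
\]
The mean of the left hand side over this circle is at least $\log F(0)\ge\log\frac34$, and the mean of $|\operatorname{Im}z|$ is $2h/\pi$. It follows that
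\[
nh+1\ge\frac1{36\pi}\log\frac1{42h}.
\]
For each fixed $n$, this bounds $h$ away from $0$. For large $n$, it shows that either $h>n^{-1/2}$ or $nh\ge c\log n$. The theorem follows.
\end{proof}

Combining Theorems \ref{main} and \ref{lower}, we obtain the exact order for each finite $r$.

\begin{corollary}\label{sharp}
For all integers $n\ge2$ and $r\ge1$,
\[
c\,\frac{\log n}n\le\sigma_{n,r}\le C\,\frac{\sqrt r\,\log n}n\quad\text{and}\quad c\,\frac{\log n}n\le\sigma_{n,\infty}\le C\Big(\frac{\log n}n\Big)^{2/3}.
\]
In particular, for fixed $r$ the least possible value of $\|Le_2-e_2\|$ in the class $\mathcal V_{n,r}$ is of exact order $(\log n/n)^2$.
\end{corollary}

For $r=\infty$ the two bounds do not match. The exponent $2/3$ comes from the accuracy $\exp(-Cm\log^2m)$ required in Theorem \ref{stable}, together with the Gaussian decay of the Fourier transform of $\beta$. We do not know whether a different construction can do better. Note also that our estimates are uniform, and do not contain the factor $x(1-x)$ which improves the error of $B_n$ near the endpoints. It would be interesting to obtain a pointwise version of (\ref{intro1}) with such a factor.

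\end{document}
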